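\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newtheorem*{convention}{Convention}

\title{Bounded orbit equivalence and mixing\\ for actions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fieldsteel and Friedman proved that every ergodic action of $\Z^d$, $d\geq 2$, is bounded orbit equivalent to a mixing action. We study the same problem for non-abelian free groups. We prove that every strongly ergodic free action of $\F_d$ is bounded orbit equivalent, with Lipschitz constant $4$, to an action which is mixing of all orders. For an arbitrary ergodic free action, we obtain an equivalent action in which every nontrivial element is weakly mixing. Whether mixing can be reached without strong ergodicity is left open.

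As an application, a free action of $\F_d$ is strongly ergodic if and only if it is orbit equivalent to a mixing action with spectral gap.
\end{abstract}

\noindent\textbf{MSC:} 37A20, 37A25, 37A15, 20E05.\\
\textbf{Keywords:} Bounded orbit equivalence, free groups, mixing, strong ergodicity.

\tableofcontents

\section{Introduction}

This article asks how much of the mixing behaviour of an action is remembered by the large-scale geometry of its orbits. Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Two free probability-measure preserving actions $\alpha,\beta$ of $\Gamma$ on $(X,\mu)$ are \defin{$C$-equivalent} if for every $s\in S$ and almost every $x$ there are $\gamma,\gamma'$ of length at most $C$ such that
\[\beta(s)x=\alpha(\gamma)x\quad\text{and}\quad\alpha(s)x=\beta(\gamma')x.\]
Two actions are \defin{bounded orbit equivalent} if they are isomorphic to $C$-equivalent actions for some $C$.

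For $\Gamma=\Z$ this relation is rigid. By Belinskaya's theorem \cite{Bel}, it determines an ergodic action up to a flip. For $\Z^d$ with $d\geq2$ it still preserves entropy, as it does for all finitely generated amenable groups \cite{Aus}. However, Fieldsteel and Friedman \cite[Thm.~3]{FF} proved that every ergodic action of $\Z^d$ is bounded orbit equivalent to a mixing one.

For the free group $\F_d$ with $d\geq 2$, Bowen and Lin \cite{BL} proved that bounded orbit equivalence preserves the $f$-invariant, which plays the role of entropy. It is then natural to ask for the counterpart of the theorem of Fieldsteel and Friedman. The closest result that we know is due to Joseph \cite{Jos}. He showed that certain homogeneous actions, built from the automorphism group of the tree, are mixing and are $1$-equivalent to non-mixing actions. His theorem concerns these particular actions, whereas the problem is to start from a given one.

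We solve the problem for all strongly ergodic actions. An action $\alpha$ is \defin{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(\alpha(s)A_n\triangle A_n)\to0$ for all $s\in S$. An action $\beta$ is \defin{mixing of all orders} if for all measurable sets $A_1,\dots,A_m$,
\[\mu\Big(\bigcap_{i=1}^m\beta(\gamma_i)^{-1}A_i\Big)\longrightarrow\prod_{i=1}^m\mu(A_i)\quad\text{as }\min_{i\neq j}|\gamma_i\gamma_j^{-1}|\to\infty.\]

\begin{thm}[see Theorem \ref{thm.mixing}]\label{intro.mixing}
Every strongly ergodic free action of $\F_d$ is $4$-equivalent to a free action which is mixing of all orders.
\end{thm}

The theorem applies to actions that are very far from mixing. Examples are the free profinite actions with property $(\tau)$, and the translation actions on $\mathrm{SU}(2)$ of free subgroups with algebraic entries \cite{BG}. The constant $4$ cannot be replaced by $1$, see Remark \ref{rmq.isometric}.

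Without strong ergodicity we fall short of mixing, see Question \ref{qu.general}. We do settle the problem for weak mixing.

\begin{thm}[see Theorem \ref{thm.weak}]\label{intro.weak}
Every ergodic free action of $\F_d$ is $4$-equivalent to a free action in which every nontrivial element is weakly mixing.
\end{thm}

This may be compared with a theorem of Miller and Tserunyan \cite{MT}, by which the generators can be made ergodic through an orbit equivalence with no constraint on the cocycles.

Our last result concerns spectral gap. This property implies strong ergodicity, and Schmidt \cite{Sch} showed that the converse fails for free groups. The difference disappears up to orbit equivalence.

\begin{thm}[see Theorem \ref{thm.gap}]
A free action of $\F_d$ is strongly ergodic if and only if it is orbit equivalent to a free action which has spectral gap and is mixing of all orders.
\end{thm}

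The new actions are obtained by exchanging nearby branches of the orbits at well separated places. These moves, described in Section \ref{sec.switch}, are a form of edge sliding as in \cite{MT}; orbits of free groups are also rewired in \cite{Bow}. In Section \ref{sec.random} we make the exchanges at random, and a martingale argument shows that a long path forgets its starting point. In Section \ref{sec.construction} we remove the randomness, one scale after another, with an argument of Ab\'ert and Weiss \cite{AW}.

Two features of the estimate are essential. A new exchange is allowed to erase older ones, which keeps the Lipschitz constant bounded through infinitely many steps. Moreover, the length at which mixing sets in does not depend on the older exchanges, which allows us to cover all scales.

\section{Preliminaries}

\subsection{Actions of free groups}

\begin{convention}
We fix $2\leq d<\infty$ and write $\F=\F_d$. The set $S$ consists of the elements of a free basis and their inverses. All actions preserve a standard probability measure and are essentially free. Functions are real-valued unless they are eigenfunctions.
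\end{convention}

We regard $\F$ as a tree, with an edge labelled $s$ from $v$ to $sv$ for each $s\in S$. Right translations preserve the labelled tree. We write $B(v,R)$ for the closed ball, and $B(R)=B(1,R)$. For $t\in S$, let $\F^t$ be the half-tree of reduced words whose rightmost letter is $t$.

Given an action $\alpha$ on $(X,\mu)$ and $\psi\in L^2(X)$, put
\[e(\psi)=e_\alpha(\psi)=\max_{s\in S}\|\psi\circ\alpha(s)-\psi\|_2.\]
The action has \defin{spectral gap} if $\|\psi-\int\psi\|_2\leq Ce(\psi)$ for some $C$ and all $\psi$. If $\alpha$ and $\beta$ are bounded orbit equivalent, then $e_\alpha$ and $e_\beta$ are comparable, so spectral gap passes from one to the other. Strong ergodicity is invariant under every orbit equivalence.

\begin{lem}\label{lem.invariant}
Let $\psi_n:X\to[-1,1]$ satisfy $e(\psi_n)\to0$. If $\alpha$ is ergodic, then $\psi_n-\int\psi_n\to0$ weakly in $L^2$. If $\alpha$ is strongly ergodic, the convergence holds in norm.
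\end{lem}

\begin{proof}
Every weak limit point is invariant, which gives the first claim. For the second, let $A_{n,u}=\{\psi_n>u\}$. We have
\[\int_{-1}^1\mu(\alpha(s)A_{n,u}\triangle A_{n,u})\,du\leq e(\psi_n).\]
So any subsequence has a further subsequence along which $A_{n,u}$ is asymptotically invariant for almost every $u$. Along it,
\[\iint|\psi_n(x)-\psi_n(x')|\,d\mu\,d\mu=2\int_{-1}^1\mu(A_{n,u})(1-\mu(A_{n,u}))\,du\longrightarrow0.\qedhere\]
\end{proof}

\subsection{Imitating independent labels}

The following lemma is the form of the Ab\'ert--Weiss theorem \cite{AW} used by Tucker-Drob \cite{TD}. We include its short proof.

\begin{lem}\label{lem.AW}
Let $\varphi$ be a measurable map from $X$ to a finite set, $(\Theta,\nu)$ a finite probability space, $W\subset\F$ a finite set and $\varepsilon>0$. There is a measurable $\theta:X\to\Theta$ such that the joint law of
\[(\varphi(\alpha(v)x))_{v\in W}\quad\text{and}\quad(\theta(\alpha(v)x))_{v\in W}\]
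is $\varepsilon$-close in total variation to the product of the law of the first family with $\nu^W$.
\end{lem}

\begin{proof}
Let $\varepsilon'>0$. By freeness, there is a finite partition of $X$ such that, outside a set of pairs $(x,x')$ of measure $\varepsilon'$, the $2|W|$ points $\alpha(v)x,\alpha(v)x'$ lie in distinct atoms. Define $\theta$ by giving independent labels of law $\nu$ to the atoms.

Fix a joint pattern. Let $\pi$ be its probability under the product law, and $R$ the measure of the set of $x$ which display it. Then $|\E R-\pi|\leq\varepsilon'$ and $|\E R^2-\pi^2|\leq\varepsilon'$, so $\E(R-\pi)^2\leq3\varepsilon'$. There are finitely many patterns, so some labelling works when $\varepsilon'$ is small.
\end{proof}

\section{Exchanging branches}\label{sec.switch}

\begin{df}
A \defin{switch} is a pair $(t,h)\in S\times B(3)$ such that the reduced word $h$ does not contain the letter $t$, and its leftmost letter is not $t^{-1}$. Let $\K$ be the finite set of switches. A \defin{configuration} is a map $\xi:\F\to\K\cup\{0\}$ whose \defin{sites}, that is, the vertices where $\xi\neq0$, are at pairwise distance greater than $8$.
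\end{df}

Let $v$ be a site with $\xi(v)=(t,h)$. Its \defin{support} is the geodesic $tv,v,\dots,hv,thv$, or the edge $\{v,tv\}$ if $h=1$. Supports lie in $B(v,4)$, so they are pairwise disjoint. We build a labelled graph $T_\xi$ on $\F$ by making, at each site, the replacement of $t$-edges
\[v\to tv,\quad hv\to thv\qquad\text{by}\qquad v\to thv,\quad hv\to tv,\]
together with the same replacement for the reverse edges. A switch $(t,1)$ changes nothing.

\begin{lem}\label{lem.tree}
The graph $T_\xi$ is a tree in which each vertex has exactly one outgoing edge with each label. The identity of $\F$ is $4$-bi-Lipschitz between the original tree and $T_\xi$. An edge which lies in no support is an edge of $T_\xi$ with the same label, and it cuts $\F$ into the same two sets in both trees.
\end{lem}

\begin{proof}
The labels leaving each vertex are unchanged. The path $tv,v,\dots,hv,thv$ is replaced by the path $thv,v,\dots,hv,tv$ on the same vertices. Replacing disjoint subtrees by other trees on the same vertex sets gives a tree, and does not affect the cuts defined by the remaining edges. Each removed edge has length $|h|+1\leq4$ in $T_\xi$, and each new edge has the same length in the original tree.
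\end{proof}

A \defin{configuration for $\alpha$} is a measurable map $\xi:X\to\K\cup\{0\}$ such that $\xi_x:v\mapsto\xi(\alpha(v)x)$ is a configuration for almost every $x$. Let $p_\gamma(x)$ be the endpoint of the path of $T_{\xi_x}$ which starts at $1$ and reads $\gamma$ from right to left. Put
\[\alpha_\xi(\gamma)x=\alpha(p_\gamma(x))x.\]
By Lemma \ref{lem.tree}, this is a free action which is $4$-equivalent to $\alpha$. It preserves $\mu$, since each $\alpha_\xi(\gamma)$ is a bijection made of pieces of $\alpha$. The edges of $T_{\xi_x}$ at a vertex $v$ depend only on $\xi_x|_{B(v,4)}$. Hence $p_\gamma(x)$ lies in $B(4|\gamma|)$ and depends only on $\xi_x|_{B(4|\gamma|+4)}$.

\section{Random switches}\label{sec.random}

\subsection{Noises}

\begin{df}
Let $q>0$. A \defin{noise of strength $q$} consists of two things. The first is a finite probability space $(\Theta,\nu)$ containing $\K$ and a further symbol $\varnothing$, each of these elements having mass at least $q$. The second is a rule, commuting with right translations, which assigns a configuration $\xi^\theta$ to every configuration $\xi$ and every $\theta\in\Theta^\F$. We require that:
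\begin{enumerate}[(N1)]
\item $\xi^\theta(v)$ depends only on $\xi(v)$ and $\theta|_{B(v,8)}$;
\item if $\theta(v)=\varnothing$, then $\xi^\theta(v)=0$;
\item if $\theta(v)=\kappa\in\K$ and $\theta=\varnothing$ on the rest of $B(v,8)$, then $\xi^\theta(v)=\kappa$.
\end{enumerate}
We call $\theta(v)$ the \defin{mark} of $v$.
\end{df}

\begin{ex}\label{ex.noise}
Let $0<\delta\leq1/2$. The \defin{$\delta$-noise} has alphabet $\{\keep,\varnothing\}\cup\K$. The symbol $\keep$ has mass $1-\delta$, and the others have equal masses. We put $\xi^\theta(v)=\xi(v)$ if $\theta(v)=\keep$, we put $\xi^\theta(v)=\kappa$ in the situation of (N3), and $\xi^\theta(v)=0$ otherwise. The result is a configuration, because all other vertices within distance $8$ of a new site receive the value $0$.

The \defin{$(\delta,\delta')$-noise} is the $\delta$-noise followed by an independent $\delta'$-noise. Its distinguished symbols are $(\varnothing,\keep)$ and $(\kappa,\keep)$. It satisfies (N1)--(N3), and it has strength $\delta/(2|\K|+2)$ \emph{whatever the value of $\delta'\leq1/2$}.
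\end{ex}

Fix a noise and a configuration $\xi$ for $\alpha$. Let $\F$ act diagonally on $Z=X\times\Theta^\F$, where $(\gamma\theta)(v)=\theta(v\gamma)$, and give $Z$ the measure $\mu\otimes\nu^\F$. The map $(x,\theta)\mapsto(\xi_x)^\theta(1)$ is a configuration for this action. Let $\beta$ be the action on $Z$ that it defines. For $z=(x,\theta)$, let $p_\gamma=p_\gamma(z)$ be as in Section \ref{sec.switch}, and let $x_\gamma=\alpha(p_\gamma)x$ be the first coordinate of $\beta(\gamma)z$. Each $x_\gamma$ has law $\mu$.

\subsection{A martingale along a bridge}

Let $Q$ be a finite subtree of $\F$. A \defin{bridge} of $Q$ is a geodesic $\gamma_0,\dots,\gamma_n$ of $Q$ whose interior vertices have degree two in $Q$. Removing its edges and interior vertices leaves two subtrees $Q^-\ni\gamma_0$ and $Q^+\ni\gamma_n$. Since $\beta$ preserves the measure, we may translate $Q$ on the right and assume that $\gamma_0=1$. Write $\gamma_j=g_j\cdots g_1$ with $g_j\in S$, and put
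\[Q_j=Q^-\cup\{\gamma_1,\dots,\gamma_j\},\qquad U_j=\bigcup_{\gamma\in Q_j}B(p_\gamma,12).\]
Let $\cF_j$ be the $\sigma$-algebra generated by $x$, by $(p_\gamma)_{\gamma\in Q_j}$ and by $\theta|_{U_j}$.

By (N1), the edges of the new tree at $v$ are determined by $x$ and $\theta|_{B(v,12)}$. Thus $U_j$ is found by looking only at marks in $U_j$. Consequently, given $\cF_j$, the marks outside $U_j$ are independent with law $\nu$.

Let $Y$ be a measurable function of $(x_\gamma)_{\gamma\in Q^+}$ with values in $[-1,1]$, and let $M_j=\E[Y\mid\cF_j]$.

\begin{prop}\label{prop.key}
There is a constant $C$, depending only on $d$ and on the strength $q$, with the following property. Let $i\geq0$ and $j=i+100<n$, and put $\eta=\|M_j-M_i\|_2$. Then there is a measurable $\psi:X\to[-1,1]$ such that
\[e_\alpha(\psi)\leq C\eta\qquad\text{and}\qquad\|M_i-\psi(x_{\gamma_i})\|_2\leq C\eta.\]
\end{prop}

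\begin{proof}
Constants $C_1,C_2,\dots$ depend only on $d$ and $q$. Let $t=g_{j+1}$ and $r=g_j^{-1}$, so that $t\neq r$. Choose $s\in S\setminus\{t,t^{-1},r\}$ and put
\[H=\{1,\ s,\ st^{-1}s\}\cup\{s's: s'\in S\setminus\{s^{\pm1},t^{\pm1}\}\}.\]
For each $h\in H$, the pair $(t,h)$ is a switch. Every element of $S$ is a product of at most three elements of $H\cup H^{-1}$.

Let $\Sigma=H\cup\{t^{-1}s\}$ be the subtree spanned by $H$. For $h\in H$, the half-tree $\F^th$ is disjoint from $\Sigma$ and attached to it at $h$. The half-tree $\F^r$ is disjoint from $\Sigma$ and from all the $\F^th$, and is attached at $1$. Let $N\subset B(11)$ be the $8$-neighbourhood of $\Sigma$.

Write $\beta(\gamma_j)z=(y,\vartheta)$. This pair has law $\mu\otimes\nu^\F$. Consider the disjoint events
\[E^h=\{\vartheta(1)=(t,h),\ \vartheta=\varnothing\text{ on }N\setminus\{1\}\},\qquad E=\bigsqcup_{h\in H}E^h.\]
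They belong to $\cF_j$, and each $E^h$ has probability at least $q^{|N|}$. In Steps 1 and 2 we work on $E^h$, in the tree associated with $(y,\vartheta)$. Its origin is a site with switch $(t,h)$, and the supports of all other sites avoid $B(4)$.

\medskip\noindent\emph{Step 1: the past does not depend on $h$.}
The edge $\{1,r\}$ lies in no support. By Lemma \ref{lem.tree}, the vertices $p_\gamma p_{\gamma_j}^{-1}$ with $\gamma\in Q_{j-1}$ lie in $\F^r$. The configuration vanishes at the vertices of $\F^r$ within distance $8$ of $1$. At the other vertices of $\F^r$ it depends only on $y$ and $\vartheta|_{\F^r}$. So the vertices $p_\gamma p_{\gamma_j}^{-1}$ are functions of $(y,\vartheta|_{\F^r})$, and these functions are the same for all $h$. Taking $\gamma=1$, the same holds for $p_{\gamma_j}$ and for $x$.

For $\gamma\in Q_i$, the vertex $p_\gamma p_{\gamma_j}^{-1}$ is at distance at least $100/4$ from $1$. Hence $U_ip_{\gamma_j}^{-1}\subset\F^r$. All the data generating $\cF_i$ are therefore functions of $(y,\vartheta|_{\F^r})$ which do not depend on $h$. In particular, there is a function $m$ with
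\begin{equation}\label{eq.past}
M_i=m(y,\vartheta|_{\F^r})\quad\text{on }E.
\end{equation}

\noindent\emph{Step 2: the future depends on $h$ only through $\alpha(h)y$.}
The new $t$-edge at $1$ leads to $th$, and it is the only edge joining $\F^th$ to its complement. So the vertices which correspond to $Q^+$ lie in $\F^th$.

In this half-tree the marks are $\varnothing$ within distance $8$ of $h$. The other marks are independent with law $\nu$, and independent of $(y,\vartheta|_{\F^r})$. By (N1) and (N2), these marks and $y$ determine the configuration on $\F^th$. After right translation by $h^{-1}$, this description no longer involves $h$, except that $y$ is replaced by $\alpha(h)y$. Integrating $Y$ over the free marks, we get a single function $\psi:X\to[-1,1]$ such that
\begin{equation}\label{eq.future}
\E[Y\mid y,\vartheta|_{\F^r},E^h]=\psi(\alpha(h)y)\quad\text{for all }h\in H.
\end{equation}

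\noindent\emph{Step 3: the function $\psi$ is almost invariant.}
Let $\mathcal G\subset\cF_j$ be generated by $\cF_i$, by $p_{\gamma_j}$ and by the events $E^h$. The point $y$ is $\mathcal G$-measurable. By Step 1, the trace of $\mathcal G$ on $E^h$ is contained in the $\sigma$-algebra generated by $(y,\vartheta|_{\F^r})$. So \eqref{eq.future} gives
\[\E[M_j\mid\mathcal G]=\E[Y\mid\mathcal G]=\psi(\alpha(h)y)\quad\text{on }E^h.\]
Since $M_i$ is $\mathcal G$-measurable, Jensen's inequality yields
\begin{equation}\label{eq.jensen}
\sum_{h\in H}\E\big[\mathbf 1_{E^h}\,|\psi(\alpha(h)y)-M_i|^2\big]\leq\eta^2.
\end{equation}
The law of $(y,\vartheta|_{\F^r})$ given $E^h$ is the same for all $h$, and its first marginal is $\mu$. Using \eqref{eq.past} to compare the terms $h$ and $1$ of \eqref{eq.jensen}, we get
\[\|\psi\circ\alpha(h)-\psi\|_2\leq2q^{-|N|/2}\eta.\]
Therefore $e_\alpha(\psi)\leq C_1\eta$.

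Next, $\alpha(h)y=\alpha(u)x_{\gamma_i}$ for some random $u\in B(403)$, and $x_{\gamma_i}$ has law $\mu$. Summing over the possible values of $u$, we deduce from \eqref{eq.jensen} that
\begin{equation}\label{eq.onE}
\E\big[\mathbf 1_E\,|M_i-\psi(x_{\gamma_i})|^2\big]\leq C_2\eta^2.
\end{equation}

\noindent\emph{Step 4: the event $E$ is possible after every past.}
The function $M_i-\psi(x_{\gamma_i})$ is $\cF_i$-measurable. In view of \eqref{eq.onE}, it remains to show that
\[\mathbb P(E\mid\cF_i)\geq q^{|B(412)|}\quad\text{almost surely}.\]
We return to the original coordinates and condition on $\cF_i$. Let $\theta^\circ$ be equal to $\theta$ on $U_i$ and to $\varnothing$ elsewhere, and let $v=p_{\gamma_j}(x,\theta^\circ)$. The vertices $p_\gamma$ with $\gamma\in Q_i$ are the same for $\theta$ and $\theta^\circ$, and they are at distance at least $25$ from $v$. Hence $B(v,12)$ is disjoint from $U_i$.

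Let $\theta^*$ be obtained from $\theta^\circ$ by giving $v$ the mark $(t,1)$. By (N1)--(N3), the only effect on the configuration is to put the switch $(t,1)$ at $v$. This does not change the tree, so $(x,\theta^*)\in E^1$. Now suppose that $\theta=\theta^*$ on $B(p_{\gamma_i},412)\setminus U_i$. Then the next $100$ steps of the path are those of $\theta^*$, and $E^1$ occurs. This event has conditional probability at least $q^{|B(412)|}$.
\end{proof}

\begin{cor}\label{cor.strong}
Assume that $\alpha$ is strongly ergodic, and let $q,\varepsilon>0$. There is $D$ such that the following holds for every configuration $\xi$, every noise of strength $q$, and every finite subtree $Q$ with a bridge of length at least $D$. If $Y^\pm$ are $[-1,1]$-valued functions of $(x_\gamma)_{\gamma\in Q^\pm}$, then
\[|\E[Y^-Y^+]-\E[Y^-]\E[Y^+]|\leq\varepsilon.\]
\end{cor}

\begin{proof}
Take $Y=Y^+$ and suppose that $n>100k$. The increments $M_{100(l+1)}-M_{100l}$, $0\leq l<k$, are orthogonal, so one of them has norm at most $k^{-1/2}$. Let $i$ be its starting time. If $k$ is large in terms of $\alpha$, $q$ and $\varepsilon$, Proposition \ref{prop.key} and Lemma \ref{lem.invariant} show that $M_i$ is within $\varepsilon$ of a constant in $L^2$. As $Y^-$ is $\cF_i$-measurable, its covariance with $Y^+$ equals its covariance with $M_i$, which is at most $\varepsilon$ in absolute value.
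\end{proof}

\begin{cor}\label{cor.ergodic}
Assume that $\alpha$ is ergodic, and fix a configuration and a noise. Let $g\neq1$ be cyclically reduced, $\cA$ a finite family of measurable sets and $\varepsilon>0$. There is $m\geq1$ such that
\[|\mathbb P(x\in A,\ x_{g^m}\in A')-\mu(A)\mu(A')|\leq\varepsilon\quad\text{for all }A,A'\in\cA.\]
\end{cor}

\begin{proof}
Let the bridge $Q$ be the geodesic from $1$ to $g^{100(k+1)}$. Consider the martingales of the functions $\mathbf 1_{A'}(x_{\gamma_n})$, $A'\in\cA$. By orthogonality, there is $i\in\{100|g|l:0\leq l<k\}$ for which all their increments between $i$ and $i+100$ have norm at most $\eta=(|\cA|/k)^{1/2}$.

Let $\psi_{A'}$ be given by Proposition \ref{prop.key}. Then $\mathbb P(x_{\gamma_i}\in A,\ x_{\gamma_n}\in A')$ is within $C\eta$ of $\int_A\psi_{A'}$, and $\mu(A')$ is within $C\eta$ of $\int\psi_{A'}$. By Lemma \ref{lem.invariant}, the difference $\int_A\psi_{A'}-\mu(A)\int\psi_{A'}$ tends to $0$ as $k\to\infty$. Finally, $\gamma_n\gamma_i^{-1}=g^m$ for some $m\geq1$, and $(x_{\gamma_i},x_{\gamma_n})$ has the same law as $(x,x_{g^m})$.
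\end{proof}

\section{Construction of mixing actions}\label{sec.construction}

\subsection{Removing one layer of noise}

A \defin{test} is a finite set $W\subset\F$ together with measurable sets $(A_\gamma)_{\gamma\in W}$. We denote it by $W$. For a configuration $\xi$ for $\alpha$, put
\[c_\xi(W)=\mu\{x:\alpha_\xi(\gamma)x\in A_\gamma\text{ for all }\gamma\in W\}.\]
Let $c_\xi^\delta(W)$ and $c_\xi^{\delta,\delta'}(W)$ denote the probability that $x_\gamma\in A_\gamma$ for all $\gamma\in W$, under the $\delta$-noise and the $(\delta,\delta')$-noise respectively. These quantities are invariant under right translation of the test. By Section \ref{sec.switch}, if $W\subset B(R)$, then
\begin{equation}\label{eq.continuity}
|c_\xi(W)-c_{\xi'}(W)|\leq|B(4R+4)|\,\mu(\xi\neq\xi').
\end{equation}

\begin{lem}\label{lem.remove}
Let $\xi$ be a configuration for $\alpha$, let $\delta,\delta'\in(0,1/2]$ and $\varepsilon>0$, and fix finitely many tests. There is a configuration $\xi'$ for $\alpha$ such that $\mu(\xi'\neq\xi)\leq2\delta$ and, on each of these tests,
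\[|c_{\xi'}-c_\xi^\delta|\leq\varepsilon\qquad\text{and}\qquad|c_{\xi'}^{\delta'}-c_\xi^{\delta,\delta'}|\leq\varepsilon.\]
\end{lem}

\begin{proof}
Let $\varphi$ record $\xi$ and the indicator functions of the sets in the tests. Each of the numbers $c_\xi^\delta(W)$ and $c_\xi^{\delta,\delta'}(W)$ is the expectation of a $[0,1]$-valued function of the values of $\varphi$ and of the marks of the $\delta$-noise on a fixed ball. For the second one, we first integrate over the $\delta'$-noise.

Let $\theta:X\to\Theta$ be given by Lemma \ref{lem.AW} for this ball, with accuracy $\min(\varepsilon,\delta)$. Put $\theta_x(v)=\theta(\alpha(v)x)$ and $\xi'(x)=(\xi_x)^{\theta_x}(1)$. The same functions, evaluated on $\theta_x$, have expectations $c_{\xi'}(W)$ and $c_{\xi'}^{\delta'}(W)$. Moreover, $\xi'(x)=\xi(x)$ whenever $\theta(x)=\keep$.
\end{proof}

We fix an increasing sequence of finite families $\cA_k$ whose union is dense in the measure algebra. If configurations $\xi_k$ for $\alpha$ satisfy $\sum_k\mu(\xi_k\neq\xi_{k-1})<\infty$, then they stabilize almost everywhere, and their limit is a configuration for $\alpha$.

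\subsection{Strongly ergodic actions}

\begin{thm}\label{thm.mixing}
Let $\alpha$ be a strongly ergodic free action of $\F$ and $\varepsilon>0$. There is a configuration $\xi$ such that $\alpha_\xi$ is mixing of all orders and $\mu(\alpha_\xi(s)\neq\alpha(s))\leq\varepsilon$ for all $s\in S$.
\end{thm}

\begin{proof}
We first choose all the parameters. Take $\delta_2\leq1/2$ with $4|B(4)|\delta_2\leq\varepsilon$. Given $\delta_k$, let $D_k$ be the constant of Corollary \ref{cor.strong} for the strength $\delta_k/(2|\K|+2)$ and the error $2^{-k}$. We enlarge it so that $(D_k)$ is an increasing sequence of positive integers. Then choose $\delta_{k+1}\leq\delta_k/2$ so small that
\[|B(4kD_k+4)|\,\delta_{k+1}\leq2^{-k-1}.\]
These choices can be made in advance because Corollary \ref{cor.strong} is uniform in the configuration.

A \defin{$k$-test} is a test with sets in $\cA_k$ such that
\[1\in W,\qquad 2\leq|W|\leq k,\qquad kD_k\leq\operatorname{diam}W\leq(k+1)D_{k+1}.\]
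There are finitely many of them. Given one, project $W$ onto a geodesic which realizes its diameter. The projections cut this geodesic into fewer than $k$ pieces. So the subtree spanned by $W$ has a bridge of length at least $D_k$ with no point of $W$ in its interior. Fix such a bridge. It splits $W$ into two nonempty tests $W^-$ and $W^+$. The \defin{defect} of a function $c$ on $W$ is
\[|c(W)-c(W^-)c(W^+)|.\]

Start with $\xi_1=0$. For $k\geq 2$, apply Lemma \ref{lem.remove} to $\xi_{k-1}$ with parameters $\delta_k,\delta_{k+1}$ and accuracy $2^{-k}$, for all $k$-tests, all $(k-1)$-tests and their halves. This defines $\xi_k$. Let $\xi$ be the limit configuration. We have $\mu(\xi\neq\xi_k)\leq4\delta_{k+1}$. The case $k=1$ gives $\mu(\alpha_\xi(s)\neq\alpha(s))\leq|B(4)|\mu(\xi\neq0)\leq\varepsilon$.

Let $W$ be a $k$-test, and consider the four functions
\[c_{\xi_{k-1}}^{\delta_k,\delta_{k+1}},\qquad c_{\xi_k}^{\delta_{k+1}},\qquad c_{\xi_{k+1}},\qquad c_\xi.\]
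By Example \ref{ex.noise} and Corollary \ref{cor.strong}, the first has defect at most $2^{-k}$ on $W$. Two consecutive functions of the list differ by at most $2^{-k}$ on $W$, $W^-$ and $W^+$. This follows from the choice of $\xi_k$, from the choice of $\xi_{k+1}$, and from \eqref{eq.continuity}, in this order. Hence $c_\xi$ has defect at most $10\cdot2^{-k}$ on $W$.

We conclude by induction on the number $m$ of sets, the case $m=1$ being trivial. Fix $A_1,\dots,A_m\in\bigcup_k\cA_k$, and let the pairwise distances between $\gamma_1,\dots,\gamma_m$ tend to infinity. After a right translation, these data eventually form a $k$-test $W$, with $k\to\infty$. Thus $c_\xi(W)-c_\xi(W^-)c_\xi(W^+)\to0$. The induction hypothesis applies to $W^-$ and $W^+$, so $c_\xi(W)\to\prod_i\mu(A_i)$. By density, $\alpha_\xi$ is mixing of all orders.
\end{proof}

\begin{rmq}\label{rmq.isometric}
The parity obstruction which appears in \cite{Jos} shows that Theorem \ref{intro.mixing} fails for $1$-equivalence. Let $\alpha$ be the product of a Bernoulli shift with the action on two points in which every generator acts nontrivially. This action has spectral gap. In any $1$-equivalent action, every generator still exchanges the two halves of the space, so the action is not mixing.
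\end{rmq}

\subsection{Ergodic actions}

\begin{thm}\label{thm.weak}
Let $\alpha$ be an ergodic free action of $\F$. There is a configuration $\xi$ such that $\alpha_\xi(g)$ is weakly mixing for every $g\neq1$.
\end{thm}

\begin{proof}
Since weak mixing is a conjugacy invariant, we may restrict to cyclically reduced elements. List the nontrivial ones as $(w_k)_{k\geq1}$, each appearing infinitely often. Start with $\xi_0=0$ and $\delta_1=1/2$.

Given $\xi_{k-1}$ and $\delta_k$, apply Corollary \ref{cor.ergodic} to the $\delta_k$-noise and then Lemma \ref{lem.remove}. We get $m_k\geq1$ and a configuration $\xi_k$ with $\mu(\xi_k\neq\xi_{k-1})\leq2\delta_k$ and
\[|\mu(A\cap\alpha_{\xi_k}(w_k^{m_k})^{-1}A')-\mu(A)\mu(A')|\leq2^{-k}\quad\text{for all }A,A'\in\cA_k.\]
Choose $\delta_{k+1}\leq\delta_k/2$ such that $4|B(4m_k|w_k|+4)|\delta_{k+1}\leq2^{-k}$. By \eqref{eq.continuity}, the limit $\xi$ satisfies the same inequalities with $2^{1-k}$ in place of $2^{-k}$.

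So for each cyclically reduced $g\neq1$, some sequence of powers of $\alpha_\xi(g)$ converges weakly to $0$ on the functions of mean zero. This rules out every nonconstant eigenfunction.
\end{proof}

\begin{qu}\label{qu.general}
Is every ergodic free action of $\F_d$ bounded orbit equivalent to a mixing action?
\end{qu}

Proposition \ref{prop.key} holds for every action, and shows that a long path remembers only an almost invariant function. When the action is not strongly ergodic, such a function need not be close to a constant, and we do not know how to prevent it from carrying information between the two ends of the path.

\section{Spectral gap up to orbit equivalence}

We use the following theorem of Marrakchi \cite{Mar}. If $\alpha$ is strongly ergodic, there are a set $X_0$ of positive measure and constants $R,C$ such that every $f\in L^2(X)$, with mean $c$ on $X_0$, satisfies
\begin{equation}\label{eq.local}
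\|f-c\|_{L^2(X_0)}\leq C\sum_{\gamma\in B(R)}\|f\circ\alpha(\gamma)-f\|_{L^2(X_0)}.
\end{equation}

\begin{thm}\label{thm.gap}
A free action of $\F$ is strongly ergodic if and only if it is orbit equivalent to a free action which has spectral gap and is mixing of all orders.
\end{thm}

\begin{proof}
Spectral gap implies strong ergodicity, which is an orbit equivalence invariant. Conversely, let $\alpha$ be strongly ergodic. By Theorem \ref{thm.mixing}, we may assume that $T=\alpha(a)$ is ergodic, where $a$ is an element of the basis. Let $X_0$ and $R$ be as in \eqref{eq.local}, and put $V=\alpha(B(R))X_0$.

Cut $X\setminus V$ into sets $V_1,\dots,V_m$ of measure at most $\mu(X_0)$. Since $T$ is ergodic, there are measurable injections $\phi_i:V_i\to X_0$ which move each point within its $T$-orbit. We define a transformation $T'$ as follows. Start from the first return map $T_V$ of $T$ to $V$. For each $x\in X_0$, insert between $x$ and $T_Vx$ those points $\phi_i^{-1}(x)$ which exist, in the order of their indices. Then $T'$ has the same orbits as $T$.

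Let $\alpha'$ send $a$ to $T'$ and agree with $\alpha$ on the rest of the basis. It has the same orbits as $\alpha$. It is free, because at each point a nonzero power of $T'$ acts as a nonzero power of $T$.

Every $\alpha$-edge with both ends in $V$ has $\alpha'$-length at most $m+1$. So the right-hand side of \eqref{eq.local} is at most a constant times $e_{\alpha'}(f)$. Moreover, every point is within $\alpha'$-distance $L=(R+1)(m+1)$ of $X_0$. Therefore
\[\|f-c\|_2\leq\sum_{\gamma\in B(L)}\|f\circ\alpha'(\gamma)-c\|_{L^2(X_0)}\leq C'e_{\alpha'}(f),\]
and $\alpha'$ has spectral gap. Apply Theorem \ref{thm.mixing} to $\alpha'$. The resulting action is mixing of all orders, and it has spectral gap because it is $4$-equivalent to $\alpha'$.
\end{proof}

\end{document}
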